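\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{cora}[thma]{Corollary}
\newtheorem{quesa}[thma]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Hearts of projective modules]{Hearts of projective modules and principal blocks with abelian defect groups}
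\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For odd primes $p$, Koshitani and Lassueur reduced to finite simple groups the question whether the simple modules of a principal block with non-cyclic abelian defect groups lie at the end of their Auslander-Reiten components. We give short proofs of this reduction and of the theorem on normal subgroups of $p'$-index on which it rests, and we remove the solvability hypothesis from the latter. We also recover their affirmative answer for $p=3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $k$ an algebraically closed field of characteristic $p>0$. By a theorem of Erdmann \cite{Erd95}, each connected component of the stable Auslander-Reiten quiver of a wild block of $kG$, or \emph{AR-component} for short, has a first row, called its \emph{end}. Simple modules are usually found in that row, though not always \cite{Kaw97,KMU00,KMU01,BU01}. This led Koshitani and Lassueur \cite{KL} to study the following problem.

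\begin{quesa}\label{A}
Which wild blocks have all their simple modules at the end of their AR-components?
\end{quesa}

It is equivalent to ask that the heart $\rad P/\soc P$ be indecomposable for every indecomposable projective module $P$ of the block. In this note we reprove the main results of \cite{KL} by working directly with hearts. The first of them we obtain in a stronger form.

\begin{thma}\label{B}
Let $N\trianglelefteq G$ have index prime to $p$, and let $B$ be a wild block of $kG$ covering a wild block $b$ of $kN$. Let $S$ be a simple $B$-module and $T$ a simple $b$-module occurring in $S{\downarrow}_N$. Then $S$ lies at the end of its AR-component if and only if $T$ does. In particular, all simple $B$-modules lie at the end if and only if all simple $b$-modules do.
\end{thma}

The passage from $b$ to $B$ in the last sentence is \cite[Theorem~B]{KL}. There it is assumed in addition that $G/N$ is solvable and that $1_B=1_b$, which implies that $B$ covers $b$. The next three statements are those of \cite{KL}.

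\begin{thma}\label{C}
Suppose that $p$ is odd, that $O_{p'}(G)=1$, and that the Sylow $p$-subgroups of $G$ are abelian and non-cyclic. Decompose $O^{p'}(G)$ as $Q\times H_1\times\cdots\times H_m$, with $m\geq0$, $Q$ an abelian $p$-group and each $H_i$ non-abelian simple of order divisible by $p$. Then the simple $B_0(kG)$-modules all lie at the end of their AR-components in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $Q\neq1$;
\item[\rm(ii)] $Q=1$ and $m\geq2$;
\item[\rm(iii)] $Q=1$, $m=1$, and the simple $B_0(kH_1)$-modules all lie at the end of their AR-components.
\end{enumerate}
\end{thma}

\begin{cora}\label{D}
Let $p$ be odd, and consider the finite groups $G$ with non-cyclic abelian Sylow $p$-subgroups. If the simple $B_0(kG)$-modules lie at the end of their AR-components for all simple groups $G$ in this class, then they do so for all $G$ in this class.
\end{cora}

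\begin{thma}\label{E}
If $p=3$ and $B_0(kG)$ is wild with abelian defect groups, then its simple modules all lie at the end of their AR-components.
\end{thma}

In \cite{KL}, the solvable case of Theorem~\ref{B} is reduced to prime index and then settled by a case analysis of the uniserial projective modules supplied by Kawata's criterion \cite{Kaw97}. For Theorem~\ref{C}, periodic and non-periodic modules are treated separately, using the theorems of Kn\"orr and Okuyama-Uno on vertices, Dade's theory of block extensions, the Alperin-Dade theorem and Schreier's conjecture. Our proofs of Theorems~\ref{B} and~\ref{C} use none of these. Their only input beyond textbook material is Erdmann's theorem, which underlies Question~\ref{A} itself.

The idea is that a simple module at the end of its component is determined by the heart of its projective cover. Consequently, if $T$ lies at the end, then every $kN$-endomorphism of the heart of $P(S)$ lifts to $P(S)$, modulo the radical. Averaging over $G/N$ then shows that this heart is indecomposable. Theorem~\ref{C} requires one further step, a calculation in the top layers of a tensor product.

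The closest earlier result to Theorem~\ref{B}, apart from \cite{KL}, is due to Kawata, Michler and Uno \cite[Lemma~1.5]{KMU00}; it is applied in \cite{KL} to components $\IZ A_\infty$. The plan of passing to $O^{p'}(G)$ and then to its direct factors comes from these two papers. Related results on restriction of almost split sequences are in \cite[3.8]{RR85} and \cite[\S6]{Kir15}. Comparing endomorphism algebras modulo their radicals is a standard device of Clifford theory, and \eqref{cover} below is a covering condition in the sense of Puig (see \cite[\S25]{The95}). Theorem~\ref{E} still depends on an inspection of simple groups. We include it for completeness, following \cite[\S6]{KL} with some shortcuts.

Section~2 contains the background and the observation on hearts just mentioned, and Section~3 the proof of Theorem~\ref{B}. Direct products are treated in Section~4. Theorem~\ref{C} and Corollary~\ref{D} are deduced in Section~5, and Theorem~\ref{E} in Section~6.

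\section{Notation and preliminaries}

Modules are finite-dimensional right modules, and tensor products are taken over $k$. The principal block of $kG$ is $B_0(kG)$. For odd $p$, a block is wild exactly when its defect groups are non-cyclic. If $S$ is a non-projective simple module, then $P(S)$ is its projective cover and
$$\cH(S):=\rad P(S)/\soc P(S).$$
General facts on blocks and Clifford theory can be found in \cite{NT}.

\begin{thm}[{Erdmann \cite[Theorem~1]{Erd95}}]
Every AR-component of a wild block of $kG$ has tree class $A_\infty$. Thus it is $\IZ A_\infty$ or a tube $\IZ A_\infty/\langle\tau^a\rangle$.
\end{thm}

We number the rows of such a component $1,2,\ldots$, starting from the end. A vertex in row $n$ receives one arrow from row $n+1$, one from row $n-1$ if $n\geq2$, and no others. The same holds for the arrows leaving it. The Heller operator $\Omega$, group automorphisms and Morita equivalences induce isomorphisms of components, so they preserve row numbers.

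Let $S$ be a simple module in a wild block. By \cite[V.5.5]{ARS} there is an almost split sequence
\begin{equation}\label{standard}
0\longrightarrow\Omega S\longrightarrow\cH(S)\oplus P(S)\longrightarrow\Omega^{-1}S\longrightarrow0.
\end{equation}
The module $\cH(S)$ has no non-zero projective summand, as it is a quotient of the indecomposable non-projective module $\Omega S$. Hence $\cH(S)$ is indecomposable if $S$ lies at the end. If $S$ lies in row $n\geq2$, then $\cH(S)$ has two indecomposable summands, in rows $n-1$ and $n+1$.

\begin{lem}\label{determined}
Let $T$ and $T'$ be simple modules in wild blocks of a group algebra, both at the end of their AR-components. If $\cH(T)\cong\cH(T')$, then $T\cong T'$.
\end{lem}

\begin{proof}
Both $\Omega T$ and $\Omega T'$ lie in row $1$, and by \eqref{standard} each has an arrow to $\cH(T)$. A vertex receives at most one arrow from row $1$. Hence $\Omega T\cong\Omega T'$, and so $T\cong T'$.
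\end{proof}

\section{Groups having a quotient of $p'$-order}

\begin{proof}[Proof of Theorem~\ref{B}]
Put $P:=P(S)$ and $\cH:=\cH(S)$. By Clifford's theorem, $S{\downarrow}_N=T_1\oplus\cdots\oplus T_r$, where the $T_i$ are $G$-conjugates of $T$, possibly with repetitions. Since $p\nmid|G:N|$, we have $J(kG)=J(kN)kG=kG\,J(kN)$ by \cite{Vil59}. So the radical and the socle of $P$ are the same over $kN$ as over $kG$, and therefore
$$P{\downarrow}_N=\bigoplus_{i=1}^rP(T_i),\qquad
\cH{\downarrow}_N=\bigoplus_{i=1}^r\cH(T_i).$$

Suppose that $T$ lies at the end. Then so does every $T_i$, and the $\cH(T_i)$ are indecomposable. Endomorphisms preserve radicals and socles, so there is a natural algebra homomorphism
$$\rho\colon E:=\End_{kN}(P)\longrightarrow F:=\End_{kN}(\cH).$$
It commutes with the conjugation action of $G/N$. We claim that
\begin{equation}\label{cover}
F=\rho(E)+J(F).
\end{equation}
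Indeed, $F$ is spanned by the homomorphisms $h\colon\cH(T_i)\to\cH(T_j)$, extended by zero on the other summands. As the summands are indecomposable, such an $h$ lies in $J(F)$ unless it is an isomorphism. If it is an isomorphism, Lemma~\ref{determined} provides an isomorphism $\theta\colon P(T_i)\to P(T_j)$, which induces an isomorphism $\bar\theta$ of hearts. Let $\mu\in k$ be an eigenvalue of $\bar\theta^{-1}h$. Then $h-\mu\bar\theta$ is not an isomorphism, so $h\in\mu\rho(\theta)+J(F)$. This proves \eqref{cover}.

Now let $f\in\End_{kG}(\cH)$, and write $f=\rho(e)+x$ with $e\in E$ and $x\in J(F)$. The group $G/N$ fixes $f$ and preserves $J(F)$. Averaging the equation over $G/N$, we may therefore assume that $e\in\End_{kG}(P)$. Since $P$ is indecomposable, $e-\lambda$ is nilpotent for some $\lambda\in k$. Then $f-\lambda$ is nilpotent modulo $J(F)$, hence nilpotent. Thus $\End_{kG}(\cH)$ is local, $\cH$ is indecomposable, and $S$ lies at the end.

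Conversely, suppose that $\cH$ is indecomposable. As $p\nmid|G:N|$, it is a summand of $X{\uparrow}^G$ for some indecomposable $kN$-module $X$. By Mackey's formula the indecomposable summands of $\cH{\downarrow}_N$ are all conjugate to $X$. In particular those of $\cH(T)$ all have the same row number, so $T$ lies at the end.

The last assertion follows because $B$ covers $b$: every simple $B$-module lies over a simple $b$-module, and every simple $b$-module lies under a simple $B$-module \cite[Chap.~5, \S5]{NT}.
\end{proof}

\section{The principal block of a direct product}

For the rest of the paper $p$ is odd. The following result needs no hypothesis on Sylow subgroups, and its proof uses no Auslander-Reiten theory.

\begin{prop}\label{product}
Let $G=G_1\times G_2$, and let $S_i$ be a non-projective simple $kG_i$-module for $i=1,2$. Then $\cH(S_1\otimes S_2)$ is indecomposable.
\end{prop}

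\begin{proof}
Put $P_i:=P(S_i)$, $R_i:=\rad P_i$ and $L_i:=R_i/\rad R_i\neq0$. If $R_i$ were simple, the block of $S_i$ would have Cartan matrix $(2)$, whose determinant is not a power of $p$. So $R_i$ is not simple. As its socle is simple, we get $\soc R_i\subseteq\rad R_i$.

Let $J_i$ be the ideal of $kG$ generated by $J(kG_i)$. Then $J:=J(kG)=J_1+J_2$ and $J_1J_2=J_2J_1$. The projective cover of $S_1\otimes S_2$ is $P:=P_1\otimes P_2$, and
$$PJ=R_1\otimes P_2+P_1\otimes R_2,\qquad
\soc P=\soc P_1\otimes\soc P_2\subseteq PJ_1^2J_2^2.$$
For $\cH:=PJ/\soc P$ this gives natural identifications
\begin{align}
\cH/\cH J_2&=(R_1\otimes S_2)\oplus(S_1\otimes L_2),\label{modJ2}\\
\cH/\cH J&=(L_1\otimes S_2)\oplus(S_1\otimes L_2),\label{modJ}
\end{align}
as well as $\cH J/\cH J^2=PJ^2/PJ^3$.

Suppose that $\cH=U\oplus V$ with $U,V\neq0$. In \eqref{modJ2} the first summand is indecomposable, since its socle is simple, and the second is semisimple. By the Krull-Schmidt theorem one of $U/UJ_2$ and $V/VJ_2$, say the latter, is semisimple. It is then contained in $(\soc R_1\otimes S_2)\oplus(S_1\otimes L_2)$. Passing to \eqref{modJ} and using $\soc R_1\subseteq\rad R_1$, we obtain $V/VJ\subseteq S_1\otimes L_2$.

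By symmetry, one of $U/UJ$ and $V/VJ$ is contained in $L_1\otimes S_2$. It must be $U/UJ$, because $V/VJ\neq0$. The two together span $\cH/\cH J$, so
$$U/UJ=L_1\otimes S_2,\qquad V/VJ=S_1\otimes L_2.$$
These are the images of $PJ_1$ and of $PJ_2$ in $\cH/\cH J$. Hence, in $\cH J/\cH J^2$, both $UJ_2$ and $VJ_1$ have the same image as $PJ_1J_2$, namely $L_1\otimes L_2\neq0$. This contradicts $\cH J/\cH J^2=UJ/UJ^2\oplus VJ/VJ^2$.
\end{proof}

\begin{cor}\label{productblock}
If $G=G_1\times G_2$ and $p$ divides both $|G_1|$ and $|G_2|$, then all simple $B_0(kG)$-modules lie at the end of their AR-components.
\end{cor}

\begin{proof}
The block $B_0(kG)=B_0(kG_1)\otimes B_0(kG_2)$ is wild. Its simple modules are the $S_1\otimes S_2$ with $S_i$ a simple $B_0(kG_i)$-module. No such $S_i$ is projective, because $B_0(kG_i)$ has positive defect. Now apply Proposition~\ref{product}.
\end{proof}

\section{Reduction to simple groups}

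\begin{proof}[Proof of Theorem~\ref{C}]
Let $N:=O^{p'}(G)$. It contains the Sylow $p$-subgroups of $G$, so $B_0(kG)$ and $B_0(kN)$ are both wild, and the former covers the latter. By Theorem~\ref{B} it suffices to show that the simple $B_0(kN)$-modules lie at the end. In case (iii) this is the hypothesis. In cases (i) and (ii), $N$ is a direct product of two groups of order divisible by $p$; for $m=0$ this holds because $N=Q$ is abelian and non-cyclic. So Corollary~\ref{productblock} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
Factoring out $O_{p'}(G)$ changes neither the principal block nor the Sylow $p$-subgroups, up to isomorphism. So assume that $O_{p'}(G)=1$. By Fong and Harris \cite[5A--5C]{FH93}, $O^{p'}(G)$ is then a direct product of an abelian $p$-group and of non-abelian simple groups of order divisible by $p$, as in Theorem~\ref{C}. If neither (i) nor (ii) holds, then $O^{p'}(G)$ is simple with non-cyclic abelian Sylow $p$-subgroups, and (iii) holds by assumption.
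\end{proof}

\section{Principal blocks in characteristic $3$}

This is the only section in which Kawata's criterion is used.

\begin{thm}[{Kawata \cite[Theorem~1.5]{Kaw97}}]\label{kawata}
Suppose that some simple module of a wild block $B$ of $kG$ is not at the end of its AR-component. Then for some $n\geq2$ there are pairwise non-isomorphic simple $B$-modules $S,S_2,\ldots,S_n$ such that, for $2\leq i\leq n$, we have $S_i\cong\Omega^{2(i-2)}S_2$ and $P(S_i)$ is uniserial of length $n+1$ with successive composition factors
$$S_i,\ldots,S_n,\ S,\ S_2,\ldots,S_i.$$
\end{thm}

By a \emph{constituent} of an ordinary character we mean a composition factor of its reduction modulo $p$.

\begin{lem}\label{tests}
In the situation of Theorem~\ref{kawata}, put $\Sigma:=\{S_2,\ldots,S_n\}$.
\begin{enumerate}
\item[\rm(a)] Each member of $\Sigma$ has diagonal Cartan invariant $2$, and so is a constituent of exactly two irreducible characters.
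\item[\rm(b)] An irreducible character with two different constituents outside $\Sigma$ has no constituent in $\Sigma$.
\item[\rm(c)] If $B$ is principal with abelian defect groups, then $H^2(G,k)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is immediate. If $S_i$ is a constituent of an irreducible character, then all constituents of that character occur in $P(S_i)$, and so lie in $\Sigma\cup\{S\}$. This gives (b).

For (c), let $U:=S_n$. Since $S$ occurs only once in $P(U)$, one of the two characters with constituent $U$ has all its constituents in $\Sigma$. Its degree is prime to $p$, because the irreducible characters of a block with abelian defect groups have height zero \cite{KM13}. The members of $\Sigma$ are $\Omega^2$-translates of each other, so their dimensions are congruent modulo $p$. Hence $p\nmid\dim U$. Thus $k$ is a summand of $U^*\otimes U$, and $H^2(G,k)$ embeds in $\Ext^2_{kG}(U,U)=\Hom_{kG}(\Omega^2U,U)$.

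Now $\Omega U$ has top $S$ and socle $U$, so $\Omega^2U$ is the kernel of a surjection $P(S)\to\Omega U$. By the symmetry of the Cartan matrix, $U$ occurs just once in $P(S)$. It therefore does not occur in $\Omega^2U$, and $\Hom_{kG}(\Omega^2U,U)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{E}]
By Corollary~\ref{D} we may assume that $G$ is simple, with a non-cyclic abelian Sylow $3$-subgroup $D$. According to \cite[Proposition~4.3]{KY10}, $G$ is then one of the groups in the five cases below. Cases 2--4 are handled as in \cite[\S6]{KL}.

\smallskip
\noindent\textsc{Case 1:} $\fA_7$, $M_{22}$, $O'N$, $\PSL_3(q)$ with $3\,\|\,(q-1)$, or $\PSU_3(q)$ with $3\,\|\,(q+1)$. Each of these simple groups has a non-split central extension by a group of order $3$. So $H^2(G,k)\neq0$, and Lemma~\ref{tests}(c) gives the result.

\smallskip
\noindent\textsc{Case 2:} $\PSp_4(q)$, $\PSU_4(q)$ or $\PSU_5(q)$ with $3\mid(q-1)$. Here $B_0(kG)$ is Morita equivalent to $B_0(kN_G(D))$ by \cite[Lemma~3.7]{KY10}. Apply Corollary~\ref{productblock} to $D$, and then Theorem~\ref{B} to $D\trianglelefteq N_G(D)$.

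\smallskip
\noindent\textsc{Case 3:} $\PSp_4(q)$ with $3\mid(q+1)$ and $q>2$. The decomposition matrices in \cite[Table~II]{Whi95}, \cite[Theorem~4.2]{Whi90} and \cite[Theorem~2.3]{OW98} show that all diagonal Cartan invariants of $B_0(kG)$ are at least $3$. Apply Lemma~\ref{tests}(a).

\smallskip
\noindent\textsc{Case 4:} $\PSL_2(3^f)$ with $f\geq2$. For perfect groups of Lie type in defining characteristic, the simple modules in wild blocks of full defect lie at the end by \cite[Theorem]{KMU01}.

\smallskip
\noindent\textsc{Case 5:} $M_{11}$, $M_{23}$, $HS$, or $\PSL_d(q)$ with $d\in\{4,5\}$ and $3\mid(q+1)$, including $\fA_8\cong\PSL_4(2)$. In the linear case, $Z(\SL_d(q))$ and $\GL_d(q)/\SL_d(q)$ are $3'$-groups, so by Theorem~\ref{B} we may replace $G$ by $\GL_d(q)$.

Each line below lists the reductions modulo $3$ of some distinct irreducible characters in the principal block; see \cite[Appendix~I]{Jam90} and \cite{MA}. For the sporadic groups, simple modules are named by their dimensions. Each line involves all simple modules of the block, of which there are five for the linear groups and seven for the sporadic ones.
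{\small
$$\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l}
\GL_4(q)&\ul a,\quad \ul a+\ul b,\quad \ul a+\ul b+x+y,\quad \ul b+x,\quad \ul a+y+z\\
\GL_5(q)&\ul a,\quad \ul b,\quad \ul a+\ul b+x,\quad \ul b+x+y,\quad \ul a+x+z\\
M_{11}&1+\ul5+\ul{5'},\quad \ul5+\ul{5'}+10+24,\quad 1+\ul5+\ul{5'}+10'+10''+24\\
M_{23}&\ul{22}{+}\ul{104}{+}104',\quad \ul{22}{+}\ul{104}{+}770,\quad 1{+}\ul{22}{+}\ul{104}{+}104'{+}253{+}770{+}770'\\
HS&\ul1,\quad \ul1{+}154{+}\ul{1253},\quad \ul1{+}22{+}748{+}1176{+}\ul{1253},\quad 321{+}1176{+}\ul{1253}
\end{array}$$}%
Suppose that some simple module of the block is not at the end, and let $\Sigma$ be as in Lemma~\ref{tests}. The two underlined modules in each line occur at least three times, so they lie outside $\Sigma$ by part (a). Reading from left to right, every character that introduces a further module has two constituents already known to lie outside $\Sigma$. By part (b), no module in the line belongs to $\Sigma$. Hence $\Sigma$ is empty, a contradiction.
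\end{proof}

\end{document}
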